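\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\operatorname T}
\newcommand{\M}{\operatorname M}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{A direct counterexample for bilinear multipliers with curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Gautam's theorem that boundary
curvature in a coordinate slice of a domain $D\subset\R^4$ makes the
bilinear Fourier multiplier with symbol $\chi_D$ unbounded outside the
local $L^2$ setting. The operator is evaluated pointwise on one explicit
pair of functions. No square function estimate or randomization is needed.
\end{abstract}
\maketitle

\section{Introduction}

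C.~Fefferman showed in \cite{Fef} that the characteristic function of the
disc is a Fourier multiplier on $L^p(\R^2)$ only for $p=2$. The
corresponding bilinear question concerns the operators
\[
\T_D(f,g)(z)=\iint_D \hat f(\xi)\,\hat g(\eta)\,
e^{2\pi i(\xi+\eta)\cdot z}\dd\xi\dd\eta,\qquad D\subset\R^2\times\R^2 .
\]
Unboundedness outside the local $L^2$ setting was proved for the ball by
Diestel and Grafakos \cite{DG}, and for compact strictly convex sets by
Grafakos and Reguera \cite{GR}. Gautam \cite{Gau} then found a purely local
curvature condition that suffices. Recently Grafakos and Li \cite{GL}
settled the case of the ball for all exponents. Their counterexamples extend
to domains with a suitable family of ``axial'' normal vectors
$(a,0)\in\R^2\times\R^2$, which a domain satisfying Gautam's condition need
not have.

That condition is best stated symmetrically. Let
$\Gamma=\{(\xi_1,\xi_2,\xi_3)\in(\R^2)^3 \mid \xi_1+\xi_2+\xi_3=0\}$, let
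$\widetilde D\subset\Gamma$ be the image of $D$ under
$(\xi,\eta)\mapsto(\xi,\eta,-\xi-\eta)$, and put
\[
\Lambda_{\widetilde D}(f_1,f_2,f_3)=\int_{\R^2}\T_D(f_1,f_2)\,f_3
=\iint_D\hat f_1(\xi)\,\hat f_2(\eta)\,\hat f_3(-\xi-\eta)\dd\xi\dd\eta .
\]
This form is of \emph{type} $\vec p=(p_1,p_2,p_3)$ if
$|\Lambda_{\widetilde D}(f_1,f_2,f_3)|\le C\prod_l\|f_l\|_{p_l}$ for all
$f_l\in C_c^\infty(\R^2)$. A \emph{$j$-th coordinate slice} is a set on
which $\xi_j$ takes a prescribed value. As usual, a domain is understood to
lie on one side of any smooth piece of its boundary.

\begin{maintheorem}[Gautam]
Let $\widetilde D\subset\Gamma$ be a domain whose boundary is a smooth
hypersurface in an open set $U$, and suppose that
$\partial\widetilde D\cap U$ meets some $j$-th coordinate slice in a plane
curve of nonzero curvature. If $1\le p_1,p_2,p_3\le\infty$,
$\sum_l 1/p_l=1$, and $p_i<2$ for some $i\ne j$, then
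$\Lambda_{\widetilde D}$ is not of type $\vec p$.
\end{maintheorem}

The statement in \cite{Gau} has $1<p_l<\infty$; the endpoints cost nothing
here. The general version of the theorem, which goes outside the Banach
triangle, is treated in Section~\ref{outside}.

Gautam's proof follows Fefferman's. It first derives an $\ell^2$-valued
inequality for a family of half-space forms, by duality and the
vector-valued extension theorem that rests on Khintchine's inequality. It
then violates this inequality by means of a Perron tree, quoted from the
literature. We omit the first stage altogether. Our test function is a sum
of modulated bumps on thin strips, which overlap heavily in one region and
are disjoint in another, and we dilate $D$ by a large factor. Two
observations then suffice.
\begin{itemize}
\item In the limit, each bump produces an output confined to its own strip.
Where the strips are disjoint the output has a single term, so no
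cancellation can occur, whatever the phases.
\item The input has small support and $p_i<2$, so only its $L^2$ norm has to
be controlled. The dilation already does this, since it drives the
frequencies of the bumps apart.
\end{itemize}
The strips are given by a formula, and their properties are checked in a few
lines. Thus the proof, in Sections~\ref{prelim}--\ref{mainproof}, uses only
first facts about the Fourier transform and H\"older's inequality.

Several ingredients are borrowed. Playing overlapping strips against
tangent half-spaces is Fefferman's idea, and using one wide bump in the
$j$-th argument is Gautam's. The strips are the binary form of the Perron
tree found in Keich \cite{Kei}. The closest argument to ours is that of
Grafakos and Li, who use the uniform limit of Lemma~\ref{limit}
\cite[Lemma 2.2]{GL} and already avoid vector-valued inequalities. They do
so for axial normals and with randomization. Our argument is deterministic
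and places no condition on the second component of the normal.

\section{Notations and preliminaries}\label{prelim}

Points of the plane are written $z=(x,y)$, and
$\M_\xi f(z)=e^{2\pi i\xi\cdot z}f(z)$. We write $X\lesssim Y$ if $X\le CY$
with $C$ depending only on $D$ and $\vec p$. Near a smooth boundary point,
$D=\{\rho>0\}$ with $\nabla\rho\ne0$. An \emph{inner normal} is a positive
multiple $(a,b)$ of $(\nabla_\xi\rho,\nabla_\eta\rho)$.

Permuting the coordinates of $\Gamma$ only permutes the arguments of the
form, so in the Main Theorem we may take $i=1$ and $j=2$. Type $\vec p$ means
\begin{equation}\label{bound}
\|\T_D(f,g)\|_{p_3'}\le C\,\|f\|_{p_1}\|g\|_{p_2}.
\end{equation}
Since $\sum 1/p_l=1$, modulation and a change of variables show that $C$ is
unchanged when $D$ is moved by a map
$(\xi,\eta)\mapsto(L\xi+\xi_0,L\eta+\eta_0)$ with $L\in\mathrm{GL}_2(\R)$.
In particular \eqref{bound} holds for all the dilates $rD$, with the same $C$.

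Translate the curved slice to $\{\eta=0\}$. We may assume that it is
transversal to $\partial D$, that is, $\nabla_\xi\rho\neq0$. (This is
implicit in \cite{Gau}; Remark~(1) of Section~\ref{remarks} shows that it is
no restriction.) Then $\nabla_\xi\rho$ is normal to the curve, so its
direction turns monotonically along a short closed arc. Choose $L$ so that
this direction runs from $(1,0)$ to $(1,1)$. We obtain distinct points
$\xi^s$, $0\le s\le1$, and a constant $B$ such that
\begin{equation}\label{normals}
\partial D\text{ has an inner normal }(a^s,b^s)\text{ at }(\xi^s,0),
\qquad a^s=(1,s),\quad |b^s|\le B.
\end{equation}

\begin{lemma}\label{limit}
Let $(a,b)$ be an inner normal to $\partial D$ at $(\xi_0,0)$, and let
$f,g\in C_c^\infty(\R^2)$. As $r\to\infty$, uniformly in $z$,
\[
\M_{-r\xi_0}\T_{rD}(\M_{r\xi_0}f,g)(z)\longrightarrow
\frac{f(z)g(z)}2+\frac1{2\pi i}\,\mathrm{p.v.}\!\int_\R
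f(z+ta)\,g(z+tb)\,\frac{\mathrm dt}t .
\]
\end{lemma}

\begin{proof}
The left side is the bilinear multiplier with symbol
$\chi_D(\xi_0+\xi/r,\eta/r)$, applied to $(f,g)$. This symbol tends almost
everywhere to $\chi_{(0,\infty)}(a\cdot\xi+b\cdot\eta)$. As
$\hat f,\hat g\in L^1$, dominated convergence gives uniform convergence of
the outputs. To identify the limit, insert the boundedly convergent formula
$\chi_{(0,\infty)}(\tau)=\frac12+\frac1{2\pi i}\,\mathrm{p.v.}\int
e^{2\pi it\tau}\dd t/t$, valid for $\tau\ne0$, and use Fourier inversion.
\end{proof}

\section{Overlapping strips}\label{stripsection}

Fix $n\ge1$. For each of the $2^n$ sets $A\subset\{1,\dots,n\}$ put
\[
\ell_A(x)=\sum_{k\in A}2^{-k}\Big(x-\frac kn\Big),\qquad
S_A=\{(x,y)\mid 0<y-\ell_A(x)<2^{-n}\}.
\]
The slopes $s(A)=\sum_{k\in A}2^{-k}$ are distinct and lie in $[0,1]$.

\begin{lemma}\label{strips}
The strips $S_A$ are pairwise disjoint in the region $x\ge2$. In the region
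$0\le x<1$ their union has area at most $3/n$.
\end{lemma}

\begin{proof}
Write $w_k=2^{-k}(x-k/n)$. If $x\ge2$, then $w_k\ge2w_{k+1}$ and
$w_n\ge2^{-n}$. Hence, if $m$ is the first index at which $A$ and $A'$ differ,
\[
|\ell_A(x)-\ell_{A'}(x)|\ge w_m-w_{m+1}-\dots-w_n\ge w_n\ge2^{-n}.
\]

Now let $m/n\le x<(m+1)/n$ with $0\le m<n$. Once $A\cap\{1,\dots,m\}$ is
fixed, $\ell_A(x)$ is confined to an interval of length
$\sum_{k>m}|w_k|\le\sum_{k>m}2^{-k}(k-m)/n\le2^{1-m}/n$. So the vertical
section of the union at $x$ has measure at most
$2^m(2^{1-m}/n+2^{-n})=2/n+2^{m-n}$. The average of this over $m$ is at most
$3/n$.
\end{proof}

\section{Proof of the Main Theorem}\label{mainproof}

Assume \eqref{bound} and \eqref{normals}, with $p_1<2$. Fix
$u\in C_c^\infty(0,1)$ and $g\in C_c^\infty(\R^2)$, with values in $[0,1]$,
such that $u=1$ on $[\frac14,\frac34]$ and $g(z)=1$ for $|z|\le5+3B$. Neither
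depends on $n$. Define
\[
u_A(x,y)=u\big(2^n(y-\ell_A(x))\big),\qquad f_A(x,y)=u(x)\,u_A(x,y),\qquad
f=\sum_A\M_{r\xi^{s(A)}}f_A .
\]
The function $u_A$ is supported in $S_A$ and is constant in the direction
$a^{s(A)}$. We keep $n$ fixed and take $r$ large.

\smallskip
\emph{The input is small.} The points $\xi^{s(A)}$ are distinct, so by the
Riemann--Lebesgue lemma $\|f\|_2^2\to\sum_A\|f_A\|_2^2\le1$ as $r\to\infty$.
Together with Lemma~\ref{strips} this gives, for large $r$,
\begin{equation}\label{input}
\|f\|_2\le2,\qquad |\{f\ne0\}|\le3/n .
\end{equation}

\emph{The output is large.} Let $E$ be the set of $(x,y)$ with $2\le x\le3$
and $2^n(y-\ell_A(x))\in[\frac14,\frac34]$ for some $A$. By
Lemma~\ref{strips}, $|E|=\frac12$, and at each point of $E$ one of the $u_A$
equals $1$ while all the others vanish.

Let $z=(x,y)\in E$, so that $|z|\le5$. For any $A$, with $s=s(A)$, we have
$f_A(z+ta^s)=u(x+t)\,u_A(z)$. This vanishes unless $-3<t<-1$, and for such $t$
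we have $g(z+tb^s)=1$. So Lemma~\ref{limit} gives, uniformly on $E$,
\[
\M_{-r\xi^s}\T_{rD}(\M_{r\xi^s}f_A,g)(z)\longrightarrow
\frac{u_A(z)}{2\pi i}\int_{-3}^{-1}u(x+t)\,\frac{\mathrm dt}t .
\]
The integral has modulus at least $\frac13\int u\ge\frac16$. Of these
finitely many limits, exactly one is nonzero at $z$. Since
$\frac1{12\pi}>\frac1{40}$, for large $r$ we get
\begin{equation}\label{output}
|\T_{rD}(f,g)|\ge\tfrac1{40}\quad\text{on }E .
\end{equation}

Now \eqref{output}, the bound \eqref{bound} for $rD$, H\"older's inequality
and \eqref{input} yield
\[
\tfrac1{80}\le\|\T_{rD}(f,g)\|_{p_3'}\le C\,\|f\|_{p_1}\|g\|_{p_2}
\le2C\,(3/n)^{\frac1{p_1}-\frac12}\,\|g\|_{p_2}.
\]
Since $p_1<2$, this is false for large $n$.\qed

\section{The border and the exterior of the Banach triangle}\label{outside}

The same example gives the general version of the theorem in
\cite[Section 5]{Gau}. Call $\vec p$ \emph{admissible} if $\sum1/p_l=1$, all
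$|p_l|\ge1$, and at most one $p_l$ is negative. A form is of
\emph{generalized restricted type} $\vec p$ if, for all sets $E_1,E_2,E_3$ of
finite positive measure, there is $E_k'\subset E_k$ with
$|E_k'|\ge|E_k|/2$ such that
\[
|\Lambda(f_1,f_2,f_3)|\lesssim\prod_l|E_l|^{1/p_l}
\quad\text{whenever }|f_l|\le\chi_{E_l}\text{ and }|f_k|\le\chi_{E_k'}.
\]
The \emph{exceptional index} $k$ is that of the negative exponent. If there
is none, we may choose $k$ freely, as in \cite{Gau}. This notion has the
invariances listed in Section~\ref{prelim}.

A normal $(a,b)$ is \emph{nondegenerate} if $a$ and $b$ are linearly
independent, and \emph{strongly degenerate} if one of $a$, $b$, $a-b$
vanishes. The corresponding normal $(v_1,v_2,v_3)\in\Gamma$ satisfies
$a=v_1-v_3$ and $b=v_2-v_3$, so both conditions are invariant under
permutations.\footnote{In \cite{Gau}, strong degeneracy is written as the
vanishing of some $v_l$. The purpose there is to exclude cylinders, and this
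requires the definition given here: for $D=\{|\xi|<1\}$ the normals are
$(2v,-v,-v)$, yet $\T_D$ maps $L^2\times L^1$ to $L^{2/3}$. Also, \cite{Gau}
phrases the hypothesis for the domain as a whole. We impose it at a point of
curvature, which is where the proof in \cite{Gau} needs it.}

\begin{theorem}[General version]\label{general}
Let $\widetilde D$ and $j$ be as in the Main Theorem, and let $\vec p$ be
admissible.
\begin{enumerate}
\item[(a)] If all $p_l\ge1$ and $p_i<2$ for some $i\ne j$, then
$\Lambda_{\widetilde D}$ is not of generalized restricted type $\vec p$.
\end{enumerate}
Suppose also that $\partial D$ has a nondegenerate normal, or that some slice
is curved at a point where the normal is not strongly degenerate.
\begin{enumerate}
\item[(b)] If some $p_k$ is negative, then $\Lambda_{\widetilde D}$ is not of
generalized restricted type $\vec p$.
\item[(c)] If some $p_k=\infty$ and no exponent equals $2$, then $\T_D$ is
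unbounded from $L^{p_1}\times L^{p_2}$ to $L^{p_3'}$. If there is a
nondegenerate normal, the exponent $2$ is allowed.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1.} Let $\{i,j,k\}=\{1,2,3\}$, let a $j$-th slice be curved, and
let $1\le p_i<2$. We show that generalized restricted type $\vec p$ with
exceptional index $k$ fails. This contains (a).

Suppose it holds, with $(i,j,k)=(1,2,3)$, and take $f,g,E,r$ from
Section~\ref{mainproof}. The operator $T=\T_{rD}(\,\cdot\,,g)$ is defined on
$L^2$, because $\hat g\in L^1$. Given $|\phi|\le\chi_F$, apply the definition
with $E_1=F$, $E_2=\operatorname{supp}g$,
$E_3=\{z\in E\mid|T\phi(z)|>\lambda\}$ and
$f_3=\chi_{E_3'}\overline{\operatorname{sgn}T\phi}$. As $|E_3|\le1$ and
$1/p_3\ge-1$, we get $\lambda|E_3|^2\lesssim|F|^{1/p_1}$. Integration in
$\lambda$ gives
\[
\int_E|T\phi|^{1/3}\lesssim|F|^{1/(3p_1)}.
\]
Cut $f$ at the heights $2^m\sqrt n$, $m\ge0$. By \eqref{input}, this writes
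$f$ as a finite sum $\sum_m2^m\sqrt n\,\phi_m$ with $|\phi_m|\le\chi_{F_m}$
and $|F_m|\le16/(4^mn)$. Then \eqref{output} gives
\[
1\lesssim\int_E|Tf|^{1/3}\lesssim
\sum_{m\ge0}(4^mn)^{\frac13(\frac12-\frac1{p_1})},
\]
which is false for large $n$.

\smallskip
\emph{Step 2.} Suppose there is a nondegenerate normal. Then (b) and (c) both
follow from the example in \cite[Theorem 5.1(b)]{Gau}, credited there to
C.~Thiele. We may assume that $k=3$ and that $a=(1,0)$, $b=(0,1)$ is an inner
normal at the origin. Let $0<\varepsilon<\frac12$ and
$h(x,y)=\psi(x,y)\,u((x+y)/\varepsilon)$, where $\psi\in C_c^\infty$,
$0\le\psi\le1$, and $\psi=1$ on $[-2,2]^2$. The support of $h$ has measure
$\lesssim\varepsilon$. On $W=\{|x|\le1,\ \varepsilon<x+y<1\}$, the limit in
Lemma~\ref{limit} for the pair $(h,h)$ equals
$\frac1{2\pi i}\int u((x+y+t)/\varepsilon)^2\dd t/t$, and only
$-(x+y)<t<0$ contributes. So for large $r$,
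\[
|\T_{rD}(h,h)|\ge\frac{\varepsilon}{20(x+y)}\quad\text{on }W.
\]
If $p_3=\infty$, boundedness would give
$\varepsilon\log(1/\varepsilon)\lesssim\varepsilon$. If $p_3<0$, generalized
restricted type with $E_3=W$ would give
$\varepsilon\lesssim\varepsilon^{1-1/p_3}$. Both fail as $\varepsilon\to0$.

\smallskip
\emph{Step 3.} Suppose that no normal is nondegenerate. Near the given point
of curvature we then have $\nabla_\eta\rho=\mu\nabla_\xi\rho\neq0$ on
$\partial D$, with $\mu$ smooth and $\mu\ne0,1$. At that point let $H$ be the
Hessian of $\rho$, and take $w\ne0$ orthogonal to $\nabla_\xi\rho$. The three
slices are transversal and cut out curves tangent to $X=(w,0)$, $Y=(0,w)$ and
$X-Y$. The curve tangent to $Z$ has nonzero curvature exactly when
$H(Z,Z)\ne0$. Differentiating $Y\cdot\nabla\rho=\mu\,X\cdot\nabla\rho$ along a
tangent vector $Z$ gives $H(Y,Z)=\mu H(X,Z)$. Hence
\[
H(Y,Y)=\mu^2H(X,X),\qquad H(X-Y,X-Y)=(1-\mu)^2H(X,X).
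\]
Since one slice is curved, all three are. In both (b) and (c) there is an
$i\ne k$ with $1\le p_i<2$. Using the slice with the remaining index, we get
(b) from Step~1 and (c) from the Main Theorem.
\end{proof}

\section{Remarks}\label{remarks}

\begin{enumerate}
\item If the curved slice is tangent to $\partial D$, a nearby parallel slice
is curved and transversal. Indeed, write $\eta=(\eta',\eta'')$ and let
$\gamma$ be the curve in the slice $\eta=0$. Near a point of tangency
$\nabla_\eta\rho\ne0$, so $\partial D$ is a graph, say
$\eta'=\varphi(\xi,\eta'')$. On a small disc $V$ centered on $\gamma$, the
function $\varphi_0=\varphi(\,\cdot\,,0)$ vanishes exactly on $\gamma$.

A short arc of $\gamma$ and its chord bound a convex open set
$V_0\subset V$, and every line meeting $V_0$ meets the arc. As $\varphi_0$ is
not constant on $V_0$, by Sard's theorem it takes there a regular value
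$c\ne0$. Consider a component of $\{\varphi_0=c\}$ that meets $V_0$. If its
curvature vanished identically, it would be a full chord of $V$ and would
meet $\gamma$, which is impossible. So the slice $\eta=(c,0)$ is curved at
some point, and it is transversal there because $\nabla\varphi_0\ne0$.

\item Section~\ref{mainproof} uses the domain only through \eqref{normals}
and Lemma~\ref{limit}. It is therefore enough that $\partial D$ be $C^1$ and
that some transversal slice contain an arc which is not a line segment.

\item For $D=\{|\xi|<1\}$ and $\vec p=(p,\infty,p')$ with $p<2$, the Main
Theorem is Fefferman's theorem for the disc. So
Sections~\ref{prelim}--\ref{mainproof} include a complete proof of that
result as well.
\end{enumerate}

\end{document}
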